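\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage{indentfirst}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[font=small]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\RN}{\operatorname{RN}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\title{A Short Proof That Dense Almost Regular $4$-Tough Graphs\\ Are Hamiltonian}
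\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shan recently verified Chv\'atal's toughness conjecture for dense almost
regular graphs: given $\alpha>0$, there is $\varepsilon>0$ such that a
large $n$-vertex $4$-tough graph is Hamiltonian whenever its degrees are
at least $\alpha n$ and differ by at most $\varepsilon n$. That proof
relies on the robust partition theorem and the spanning linkage theorems
of K\"uhn, Lo, Osthus, and Staden. We give a short elementary proof that
needs none of them. The only theorem quoted without proof is
Nash-Williams' criterion for a multigraph to be a union of two forests.
The argument also gives the explicit value
$\varepsilon=(\alpha^4/1600)^{\lfloor2/\alpha\rfloor+1}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a real number $t>0$, a graph $G$ is called \emph{$t$-tough} if $G-S$
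has at most $\max\{1,|S|/t\}$ components for each $S\subseteq V(G)$. A
Hamiltonian cycle forces a graph to be $1$-tough. In the opposite
direction, Chv\'atal made the following conjecture in 1973.

\begin{conjecture}[Chv\'atal~\cite{Chvatal}]\label{conj:chvatal}
For some constant $t_0$, all $t_0$-tough graphs of order at least three
are Hamiltonian.
\end{conjecture}

The conjecture remains unresolved, and examples of Bauer, Broersma, and
Veldman~\cite{BBV} rule out every $t_0<9/4$. It is known for many classes
defined by forbidden induced subgraphs. See~\cite{BBS} for a survey, and
\cite{ChenTang,FanLiu} for recent progress on chordal graphs and
$2K_2$-free graphs.

Large degrees also help. By a theorem of Bauer, Broersma, van den Heuvel,
and Veldman~\cite{BBHV}, minimum degree greater than $n/(t+1)-1$ makes a
$t$-tough graph of order $n\ge3$ Hamiltonian. For regular graphs, degree
at least $n/3$ suffices under $2$-connectivity~\cite{Jackson}, and degree
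at least $n/4$ suffices under $3$-connectivity when $n$ is
large~\cite{KLOS16}. Bollob\'as and H\"aggkvist had conjectured that this
pattern continues for higher connectivity, but it does not;
see~\cite{KLOS15}. Shan showed that toughness $4$ suffices at every linear
degree, even if the graph is only almost regular.

\begin{theorem}[Shan~{\cite[Theorem~1.3]{Shan}}]\label{thm:main}
Given $\alpha>0$, there are $\varepsilon>0$ and $n_0$ such that every
$4$-tough graph $G$ of order $n\ge n_0$ with
\begin{equation}\label{eq:main}
\delta(G)\ge\alpha n\qquad\text{and}\qquad
\Delta(G)-\delta(G)\le\varepsilon n
\end{equation}
has a Hamiltonian cycle.
\end{theorem}

The proof in~\cite{Shan} takes from K\"uhn, Lo, Osthus, and
Staden~\cite{KLOS15} a partition of $G$ into bipartite and non-bipartite
robust expanders, called clusters, together with spanning linkage theorems
for both kinds. These linkage theorems rest in turn on the Hamiltonicity
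of robust outexpanders, due to K\"uhn, Osthus, and Treglown~\cite{KOT}.
Toughness is then used to connect the clusters by a matching and to
balance the bipartite ones.

In this paper, we give a simpler proof of Theorem~\ref{thm:main}. We keep
Shan's plan of connecting and balancing, but we do not use the results
of~\cite{KLOS15,KOT}, and we prove each step directly. There are three
main changes.
\begin{enumerate}[label=(\roman*)]
\item The partition comes from one extremal choice, with explicit
constants and with no distinction between the two kinds of clusters.
\item No linkage theorem is needed. We add to $G$ all the edges missing
from its clusters, find a Hamiltonian cycle in the larger graph, and
remove the added edges from this cycle one at a time by a bounded
rerouting.
\item The connecting matching also comes from one extremal choice, which
replaces the iterated exchange argument of~\cite{Shan}.
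\end{enumerate}
Earlier sources of the individual ideas are given where they are used.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} contains three
tools, one for each of (i)--(iii). In Section~\ref{sec:proof}, we balance
the clusters and deduce Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Conventions and notation.} Graphs are finite and simple,
but auxiliary multigraphs and digraphs may have loops. We write
$[k]=\{1,\dots,k\}$. For $A,B\subseteq V(G)$, the number of ordered pairs
$(u,v)\in A\times B$ with $uv\in E(G)$ is $e(A,B)$. The set of vertices
covered by a matching $M$ is $V(M)$. An \emph{arc} of $G$ is an edge $uv$
directed from its \emph{tail} $u$ to its \emph{head} $v$.

No graph satisfies \eqref{eq:main} if $\alpha\ge1$. So we fix
$0<\alpha<1$ and put
\[
\theta=\frac{\alpha^4}{1600},\qquad
r_0=\Bigl\lfloor\frac2\alpha\Bigr\rfloor+1,\qquad
\varepsilon=\theta^{\,r_0}.
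\]
Throughout, $G$ is a graph of order $n$, and $n$ is sufficiently large in
terms of $\alpha$.

\section{Preliminaries}\label{sec:prelim}

We find the partition in Section~\ref{sec:labeling}, show in
Section~\ref{sec:reroute} that its clusters may be treated as complete or
complete bipartite graphs, and connect them in Section~\ref{sec:matching}.
Toughness plays no role in the first two steps.

\subsection{Robust labelings}\label{sec:labeling}

A \emph{labeling} of $G$ is a map $\lambda$ from $V(G)$ to a finite set
equipped with an involution $a\mapsto a^*$, which may have fixed points. A
pair $uv$ of vertices is \emph{good} if $\lambda(v)=\lambda(u)^*$, and
\emph{bad} otherwise. The nonempty sets $X=\lambda^{-1}(a)$ are the
\emph{types}, and $X^*=\lambda^{-1}(a^*)$ is the \emph{partner} of $X$.
The sets $X\cup X^*$ are the \emph{clusters}. The language of types and
involutions follows~\cite{Shan}.

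Let $\varepsilon\le\nu\le\theta$. For a nonempty subset $S$ of a type $X$,
let $\RN(S)$ be the set of vertices of $X^*$ with at least $\nu n$
neighbors in $S$. A labeling is \emph{$\nu$-robust} if every type $X$ has
the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item $|X|\ge\alpha n/2$ and $\bigl||X|-|X^*|\bigr|\le\alpha^2\nu n/10$.
\item Each vertex of $X$ has at least $\alpha^2n/4$ neighbors in $X^*$.
\item If $S\subseteq X$ and $|S|\ge\alpha^2n/8$, then $\RN(S)=X^*$ or
$|\RN(S)|\ge|S|+\nu n$.
\end{enumerate}

As in~\cite{KLOS15}, we obtain expansion by splitting a set that does not
expand. Working with labels lets one splitting rule cover both $X=X^*$ and
$X\ne X^*$. A similar split appears for digraphs in~\cite{LPY}.

\begin{lemma}\label{lem:labeling}
If $G$ satisfies \eqref{eq:main}, then $G$ has a $\nu$-robust labeling for
some $\nu$ with $\varepsilon\le\nu\le\theta$.
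\end{lemma}

\begin{proof}
Write $\delta=\delta(G)$ and $\Delta=\Delta(G)$. For $r\in[r_0]$, let
$\rho_r=\theta^{\,r_0+1-r}$, so that $\varepsilon\le\rho_r\le\theta$. Call
a type \emph{large} if it has at least $\alpha^2n/16$ vertices. Choose
$r\in[r_0]$ maximum such that some labeling has at least $r$ large types
and at most $\rho_rn^2$ bad edges. A constant labeling shows that $r=1$
qualifies. Fix a labeling for $r$, and write $\rho=\rho_r$.

We first relabel a few vertices. Let $B$ be the set of vertices incident
with more than $\alpha n/4$ bad edges. Then
$|B|\le8\rho n/\alpha<\alpha^2n/16$. A vertex outside $B$ with label $a$
has at least $\alpha n/2$ neighbors outside $B$ with label $a^*$. Applying
this twice, we see that if $a$ occurs outside $B$, then both $a^*$ and $a$
occur at least $\alpha n/2$ times outside $B$. So the number $q$ of labels
occurring outside $B$ is at most $2/\alpha$. Also $q\ge r$, as $B$
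contains no large type, and hence $r<r_0$. Each $v\in B$ has at least
$\alpha n/2$ neighbors outside $B$, and at least $\alpha^2n/4$ of them
share a label $a^*$. Give $v$ the label $a$.

The resulting labeling $\lambda$ has $q$ types, each of size at least
$\alpha n/2$, and it satisfies (R2). Its number $b$ of bad edges is at
most $\rho n^2+|B|n\le9\rho n^2/\alpha$. Put
$\nu=\rho_{r+1}/4=400\rho/\alpha^4$. Then $\varepsilon\le\nu\le\theta$,
and
\begin{equation}\label{eq:error}
\varepsilon n^2+3b\le28\rho n^2/\alpha\le\alpha^3\nu n^2/10.
\end{equation}
For every subset $S$ of a type $X$, we have
\begin{equation}\label{eq:degree}
\delta|S|\le e(S,X^*)+2b.
\end{equation}
Taking $S=X$ gives
$\delta|X|\le\Delta|X^*|+2b\le\delta|X^*|+\varepsilon n^2+2b$. By
\eqref{eq:error}, $|X|-|X^*|\le\alpha^2\nu n/10$. The same holds for
$X^*$, and (R1) follows.

Suppose that $S\subseteq X$ violates (R3), and let $T=\RN(S)$. Some vertex
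of $X^*$ has fewer than $\nu n$ neighbors in $S$, so (R2) gives
$|X\setminus S|\ge\alpha^2n/8$. We have
$e(S,X^*\setminus T)\le\nu n^2$. Using \eqref{eq:degree} and
$|T|<|S|+\nu n$, we also get
\[
e(X\setminus S,T)\le\Delta|T|-e(S,T)
\le\Delta|T|-\delta|S|+2b+\nu n^2
\le\varepsilon n^2+2b+2\nu n^2.
\]
Now give each vertex $v$ the label
$(\lambda(v),\mathbf 1_S(v),\mathbf 1_T(v))$, with the involution
$(a,i,j)^*=(a^*,j,i)$. A good edge becomes bad only if it joins $S$ to
$X^*\setminus T$ or $X\setminus S$ to $T$. So the new labeling has at most
$\varepsilon n^2+3b+3\nu n^2\le4\nu n^2=\rho_{r+1}n^2$ bad edges. Each old
type splits into at most four new types, one of which is large. Each of
$S$ and $X\setminus S$ splits into at most two, so $X$ contains two large
new types. This gives at least $q+1\ge r+1$ large types, contrary to the
choice of $r$.
\end{proof}

\subsection{Rerouting inside a cluster}\label{sec:reroute}

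We describe an oriented Hamiltonian cycle by the cyclic permutation that
sends each vertex to its successor. The following observation will be used
twice.

\begin{lemma}\label{lem:swap}
Let $\pi$ be a permutation of a finite set $V$, and let $D_1,\dots,D_k$ be
disjoint nonempty subsets of $V$. One can redefine $\pi$ on these subsets,
keeping each image $\pi(D_i)$, so that each $D_i\cup\pi(D_i)$ lies on a
single cycle of $\pi$.
\end{lemma}

\begin{proof}
If two elements of some $D_i$ lie on different cycles, exchange their
images. This merges the two cycles and changes no other. Repeat as long as
possible.
\end{proof}

We also need a classical counting lemma, whose proof we recall.

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:box}
Let $k$ and $t$ be positive integers, let $\gamma>0$, and let $V$ be a set
whose size $n$ is large in terms of $k,t,\gamma$. Every $F\subseteq V^k$
with $|F|\ge\gamma n^k$ contains a product $U_1\times\dots\times U_k$ of
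$t$-element sets.
\end{lemma}

\begin{proof}
The case $k=1$ is clear. For $k>1$, count the pairs $(U,x)$ with
$U\subseteq V$, $|U|=t$, $x\in V^{k-1}$, and $U\times\{x\}\subseteq F$. By
convexity, there are at least
$n^{k-1}\binom{\gamma n}t\ge(\gamma/2)^tn^{k-1}\binom nt$ of them. So some
$U$ is paired with at least $(\gamma/2)^tn^{k-1}$ tuples $x$. Apply
induction to these tuples.
\end{proof}

Given a labeling of $G$, let $G^+$ be obtained from $G$ by joining every
good pair of distinct nonadjacent vertices. The next lemma is a closure
statement in the spirit of Bondy and Chv\'atal~\cite{BC}, and it takes the
place of the linkage theorems. Proofs of Hamiltonicity and linkage in
robust expanders that avoid the regularity lemma were given by Lo and
Patel~\cite{LP} and by DeBiasio~\cite{DeBiasio}. Our rerouting is related
to the absorbing ladders of~\cite{LP}, and to the ordered blow-ups of
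alternating cycles of Buci\'c, Jahn, Pokrovskiy, and Sudakov~\cite{BJPS}.
Since we start from a spanning cycle, there is nothing to cover or absorb.

\begin{lemma}\label{lem:closure}
Let $G$ have a $\nu$-robust labeling, where $\varepsilon\le\nu\le\theta$.
If $G^+$ has a Hamiltonian cycle with at most $\nu n/4$ bad edges, then
$G$ is Hamiltonian.
\end{lemma}

\begin{proof}
Among all such cycles, choose one with the fewest edges outside $E(G)$,
and let $\pi$ be its successor permutation in one orientation. Suppose
that $z\pi(z)\notin E(G)$ for some vertex $z$. Let $X$ be the type of $z$,
and let $X_0=\{u\in X:\pi(u)\in X^*\}$. Then $z\in X_0$, and the bound on
bad edges gives
\begin{equation}\label{eq:loss}
|X\setminus X_0|\le\nu n/4\qquad\text{and}\qquad
|X^*\setminus\pi(X_0)|\le\nu n/4.
\end{equation}
Define a digraph $A$ on $X_0$ by letting $u\to w$ if $u\pi(w)\in E(G)$.
Thus $u\to w$ means that $u$ can take over the successor of $w$ along a
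good edge of $G$. By (R2) and \eqref{eq:loss}, all indegrees and
outdegrees of $A$ are at least $\alpha^2n/8\ge\nu n$.

\medskip
\noindent\textbf{Counting walks.} Let $\ell=\lceil2/\varepsilon\rceil$.
Given $u\in X_0$, let $S_1$ be its outneighborhood, and let
$S_{i+1}=\{w\in X_0:\pi(w)\in\RN(S_i)\}$. By (R3) and \eqref{eq:loss},
either $S_{i+1}=X_0$ or $|S_{i+1}|\ge|S_i|+3\nu n/4$. Since
$(\ell-1)\cdot3\nu/4>1$, it follows that $S_\ell=X_0$. Each vertex of
$S_{i+1}$ has at least $\nu n$ inneighbors in $S_i$. Hence $A$ has at
least $(\nu n)^{\ell-1}$ walks of length $\ell$ from any vertex to any
vertex.

Put $k=2\ell$ and $m=\ell+1$, and consider the tuples $(u_1,\dots,u_k)$
with
\begin{equation}\label{eq:walk}
u_1\to u_2\to\dots\to u_k\to u_1\qquad\text{and}\qquad u_m\to z\to u_1.
\end{equation}
Choosing $u_1$ and $u_m$, and then a walk of length $\ell$ between them in
each direction, we get at least $(\nu n)^k\ge\varepsilon^kn^k$ tuples.
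Lemma~\ref{lem:box} with $t=3k+1$ therefore gives sets
$U_1,\dots,U_k\subseteq X_0\setminus\{z\}$ of size $3k$ such that
\eqref{eq:walk} holds throughout $U_1\times\dots\times U_k$.

\medskip
\noindent\textbf{Separating the sets.} Scan the Hamiltonian path
$L=\pi(z)\,\pi^2(z)\cdots z$ from its start. As soon as three vertices of
some $U_i$ have been seen, let them form a set $W_i$, and discard $U_i$
and all vertices seen so far. Continue in the same way with the remaining
sets. Each remaining set loses at most three vertices in a round, so we
obtain $W_1,\dots,W_k$, and they lie in pairwise disjoint subpaths of $L$.
For each $i>m$, delete one vertex from $W_i$. Let
$W=\{z\}\cup W_1\cup\dots\cup W_k$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=Latex,font=\small]
\node (a) at (0,0) {$W_1$};
\node (b) at (3.5,0) {$\cdots$};
\node (c) at (7,0) {$W_m$};
\node (z) at (3.5,1.2) {$z$};
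\node (d) at (5.5,-1.2) {$W_{m+1}$};
\node (e) at (3.5,-1.2) {$\cdots$};
\node (f) at (1.5,-1.2) {$W_k$};
\draw[->] (a)--node[below]{$3$}(b);
\draw[->] (b)--node[below]{$3$}(c);
\draw[->] (c)--node[above]{$1$}(z);
\draw[->] (z)--node[above]{$1$}(a);
\draw[->] (c)--node[below right]{$2$}(d);
\draw[->] (d)--node[below]{$2$}(e);
\draw[->] (e)--node[below]{$2$}(f);
\draw[->] (f)--node[below left]{$2$}(a);
\end{tikzpicture}
\caption{The rerouting. Along each arrow, all possible arcs of $A$ are
present, and the number shows how many of them are used.}
\label{fig:reroute}
\end{figure}

\medskip
\noindent\textbf{Rerouting.} With $W_{k+1}=W_1$, define for $i\in[k]$
\[
D_i=\begin{cases}W_k\cup\{z\}&\text{if }i=k,\\ W_i&\text{otherwise,}\end{cases}
\qquad
D_i'=\begin{cases}W_{m+1}\cup\{z\}&\text{if }i=m,\\ W_{i+1}&\text{otherwise;}\end{cases}
\]
see Figure~\ref{fig:reroute}. Each of these two families partitions $W$.
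The sets $D_i$ and $D_i'$ both have size $2$ if $m<i<k$, and size $3$
otherwise. So there is a permutation $\pi'$ that agrees with $\pi$ outside
$W$ and maps each $D_i$ onto $\pi(D_i')$. By Lemma~\ref{lem:swap}, we may
assume that each $D_i\cup\pi(D_i')$ lies on a single cycle of $\pi'$.

We check that $\pi'$ is cyclic. For $i<k$, let $w$ and $w'$ be the first
two vertices of $W_{i+1}$ on $L$. No vertex of $W$ lies between them, so
the cycle of $\pi'$ through $\pi(w)\in\pi(D_i')$ follows $L$ to
$w'\in D_{i+1}$. Thus $D_i$ and $D_{i+1}$ lie on the same cycle, and hence
all of $W$ lies on one cycle of $\pi'$. Any other cycle of $\pi'$ would be
a cycle of $\pi$ missing $W$, which is impossible.

By \eqref{eq:walk}, we have $u\to w$ for all $u\in D_i$ and $w\in D_i'$.
So $u\pi'(u)$ is a good edge of $G$ for every $u\in W$, including $u=z$.
Therefore $\pi'$ gives a Hamiltonian cycle of $G^+$ with no new bad edges
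and with fewer edges outside $E(G)$, a contradiction.
\end{proof}

\subsection{Linkage between clusters}\label{sec:matching}

For a partition $\cP$ of $V(G)$ and $M\subseteq E(G)$, let $M/\cP$ be the
multigraph on $\cP$ in which each edge of $M$ joins the classes containing
its ends. We use the following theorem.

\begin{theorem}[Nash-Williams~\cite{NW}]\label{thm:nw}
The edges of a multigraph can be partitioned into two forests if and only
if every nonempty set $J$ of vertices spans at most $2(|J|-1)$ edges.
\end{theorem}

The next lemma is a special case of~\cite[Lemma~2.6]{Shan}, whose proof
builds on work of Win~\cite{Win} and Hasanvand~\cite{Hasanvand}. We give a
shorter proof. It merges classes while keeping the ability to free any one
vertex in each class, an idea used by F\"urer and Raghavachari~\cite{FR}
for spanning trees of small maximum degree. The final step, from two trees
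to an Euler circuit, is Jaeger's~\cite{Jaeger}.

\begin{lemma}\label{lem:connect}
Let $G$ be $4$-tough, and let $\cU$ be a partition of $V(G)$ into $p$
sets, each of size at least $4p$. Then $G$ has an oriented matching $M_0$
with at most $2(p-1)$ arcs such that $M_0/\cU$ is connected and each
member of $\cU$ contains equally many heads and tails of $M_0$.
\end{lemma}

\begin{proof}
Call a matching $M$ \emph{$\cP$-sparse} if $M/\cP$ is the union of two
edge-disjoint forests. If $P$ is a union of $j$ members of $\cU$, a
\emph{frame} of $P$ is a matching in $G[P]$ that forms two edge-disjoint
spanning trees on these $j$ members. It has $2(j-1)$ edges. We show that
$V(G)$ has a frame.

A \emph{state} is a pair $(\cP,M)$, where $\cP$ is a partition of $V(G)$
into unions of members of $\cU$, the matching $M$ is $\cP$-sparse, and
\begin{equation}\label{eq:flexible}
\text{for every $P\in\cP$ and every vertex $v$, some frame of $P$ avoids
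$V(M)\cup\{v\}$.}
\end{equation}
The empty matching is a frame of each member of $\cU$, so $(\cU,M)$ is a
state whenever $M$ is $\cU$-sparse. Choose a state with $|M|-2|\cP|$
maximum and, subject to this, with $s=|\cP|$ minimum. If $s=1$, then
$V(G)$ has a frame by \eqref{eq:flexible}. So suppose that $s\ge2$.

As $|V(M)|\le4(s-1)<4p$, every class of $\cP$ meets $G-V(M)$. By
toughness, $G-V(M)$ has fewer than $s$ components, so it has an edge $xy$
joining two different classes. No class contains both $x$ and $y$. Hence,
by \eqref{eq:flexible}, each $P\in\cP$ has a frame $F_P$ avoiding
$V(M)\cup\{x,y\}$.

Suppose first that $M+xy$ is $\cP$-sparse. Let $N$ be its union with all
the frames $F_P$. Expanding each vertex of a forest into a tree gives a
forest, so $N$ is a $\cU$-sparse matching. It has $|M|+1+2(p-s)$ edges.
Thus $(\cU,N)$ is a state with $|N|-2p>|M|-2s$, a contradiction.

By Theorem~\ref{thm:nw}, there is therefore a minimal nonempty
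$\cJ\subseteq\cP$ that spans more than $2(|\cJ|-1)$ edges of $M+xy$. Let
$K$ be the set of these edges. Since $M$ is $\cP$-sparse, we have
$xy\in K$, $|\cJ|\ge2$, and $|K|=2(|\cJ|-1)+1$. The minimality of $\cJ$
and Theorem~\ref{thm:nw} show that
\begin{equation}\label{eq:circuit}
\text{for every $f\in K$, the set $K-f$ forms two edge-disjoint spanning
trees on $\cJ$.}
\end{equation}
Merge the classes of $\cJ$ into one class $Q$, obtaining a partition
$\cP'$, and let $M'=M\setminus K$. The two forests of $M/\cP$ together
have $2(|\cJ|-1)$ edges inside $\cJ$, so each induces a spanning tree on
$\cJ$. They remain forests when $\cJ$ is contracted. Hence $M'$ is
$\cP'$-sparse, and $|M'|-2|\cP'|=|M|-2s$.

We verify \eqref{eq:flexible} for $(\cP',M')$. Only the class $Q$ needs
attention. Let $v$ be a vertex. If $v$ is an end of some $f\in K-xy$, take
$K-f$ together with the frames $F_P$, $P\in\cJ$. Otherwise, take $K-xy$
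together with a frame avoiding $V(M)\cup\{v\}$ for each $P\in\cJ$. In both
cases, \eqref{eq:circuit} shows that we get a frame of $Q$, and this frame
avoids $V(M')\cup\{v\}$. So $(\cP',M')$ is a state, contrary to the
minimality of $s$.

Thus $V(G)$ has a frame. Let $T_1$ and $T_2$ be its two spanning trees on
$\cU$. Each edge of $T_1$ forms a unique cycle with $T_2$. The symmetric
difference of these cycles contains $T_1$ and has all degrees even.
Orienting it along an Euler circuit gives $M_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:closure}, it is enough to find a Hamiltonian cycle of
$G^+$ with few bad edges. We start with the matching from
Lemma~\ref{lem:connect} and enlarge it until, for each type, the vertices
that need a successor are as numerous as the vertices of its partner that
need a predecessor. The balancing uses Shan's observation
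\cite[Claim~3]{Shan} that an obstruction would yield many isolated
vertices. A single greedy search replaces the rich pairs and strong
components considered there.

\begin{proof}
Let $G$ be $4$-tough and satisfy \eqref{eq:main}. Fix a $\nu$-robust
labeling from Lemma~\ref{lem:labeling}. By (R1), it has $q\le2/\alpha$
types. There are at most $q$ clusters, each of size at least
$\alpha n/2\ge4q$. Applied to the clusters, Lemma~\ref{lem:connect} gives
an oriented matching $M_0$ with at most $2q$ arcs.

\medskip
\noindent\textbf{Excesses and chains.} For an oriented matching $M$ and a
type $X$, let $\Out_M(X)$ be the set of vertices of $X$ that are not tails
of $M$, and let $\In_M(X)$ be the set of those that are not heads. The
\emph{excess} of $X$ is
\[
\exc_M(X)=|\Out_M(X)|-|\In_M(X^*)|.
\]
Each cluster contains equally many heads and tails of $M_0$. Together with
(R1), this gives
\begin{equation}\label{eq:excess}
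\exc_{M_0}(X^*)=-\exc_{M_0}(X)\qquad\text{and}\qquad
|\exc_{M_0}(X)|\le\alpha^2\nu n/10+2q.
\end{equation}

An arc \emph{leads from $X$ to $Y$} if its tail lies in $X$ and its head
lies in $Y^*$. Adding such an arc to a matching that avoids its ends moves
one unit of excess from $X$ to $Y$. A \emph{chain} from $X_0$ to $X_j$ is
a sequence of $j\ge0$ vertex-disjoint arcs, the $i$th of which leads from
a type $X_{i-1}$ to a type $X_i$. Adding a chain moves one unit of excess
from $X_0$ to $X_j$ and has no other effect on the excesses.

\begin{claim}\label{cl:chain}
Let $X$ be a type, and let $Z\subseteq V(G)$ with $|Z|\le\nu n/2$. Then
$G-Z$ contains a chain from $X$ to $X^*$ with fewer than $q$ arcs.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:chain}]
Start with $\cR=\{X\}$ and $F=\emptyset$. As long as some arc of
$G-(Z\cup V(F))$ leads from a type in $\cR$ to a type $Y\notin\cR$, add
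that arc to $F$ and add $Y$ to $\cR$. At the end, $|F|<q$, and $F$
contains a chain from $X$ to each type in $\cR$. So we may suppose that
$X^*\notin\cR$.

Let $Z'=Z\cup V(F)$, so that $|Z'|\le\nu n$. Let $P$ be the union of the
types in $\cR$, and let $P^*$ be the union of their partners. Since the
process has stopped, every edge of $G-Z'$ with one end in $P$ has its
other end in $P^*$. Hence, in $G-Z'$, all neighbors of $I=P\setminus P^*$
lie in $I^*=P^*\setminus P$. The set $I$ is a union of types and contains
$X$, and $I^*$ is the union of their partners. By (R1), we have
$|I|\ge\alpha n/2$ and $|I^*|\le|I|+\nu n$. Deleting $I^*\cup Z'$ leaves
at least $|I|-\nu n\ge2$ isolated vertices, so toughness gives
\[
4(|I|-\nu n)\le|I^*|+|Z'|\le|I|+2\nu n.
\]
Thus $|I|\le2\nu n<\alpha n/2$, a contradiction.
\end{proof}

\noindent\textbf{Balancing.} For each type $X$ with $\exc_{M_0}(X)>0$, add
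$\exc_{M_0}(X)$ chains from $X$ to $X^*$ to the matching. We choose them
one at a time by Claim~\ref{cl:chain}, with $Z$ the set of vertices
covered so far. By \eqref{eq:excess}, at most $q/2$ types have positive
excess, so the number of arcs never exceeds
\[
2q+\frac q2\Bigl(\frac{\alpha^2\nu n}{10}+2q\Bigr)q
\le\frac{\nu n}5+q^3+2q\le\frac{\nu n}4.
\]
Hence the claim applies at every step. We obtain an oriented matching
$M\supseteq M_0$ with at most $\nu n/4$ arcs. By \eqref{eq:excess}, every
type has excess zero with respect to $M$.

\medskip
\noindent\textbf{Forming the cycle.} As all excesses vanish, there is a
permutation $\pi$ of $V(G)$ that sends the tail of each arc of $M$ to its
head and maps $\Out_M(X)$ onto $\In_M(X^*)$ for each type $X$. By
Lemma~\ref{lem:swap}, we may assume that each set
$\Out_M(X)\cup\In_M(X^*)$ lies on a single cycle of $\pi$.

Since $|X|>|V(M)|$, the sets $\Out_M(X)$ and $\In_M(X)$ intersect. Since
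$M$ is a matching, their union is $X$. So the cycles obtained for $X$ and
for $X^*$ coincide and contain the whole cluster $X\cup X^*$. The arcs of
$M_0$ connect all the clusters, and therefore $\pi$ is cyclic. Each pair
$u\pi(u)$ is good or belongs to $M$. Thus $\pi$ defines a Hamiltonian
cycle of $G^+$ with at most $\nu n/4$ bad edges, and $G$ is Hamiltonian by
Lemma~\ref{lem:closure}.
\end{proof}

\section*{Statement on the use of AI}

This proof and its exposition were produced by Claude, an AI system made
by Anthropic, starting from~\cite{Shan}. They have not been refereed or
formally verified.

\begin{thebibliography}{99}
\small

\bibitem{BBHV}
D.~Bauer, H.~J. Broersma, J.~van den Heuvel, and H.~J. Veldman,
Long cycles in graphs with prescribed toughness and minimum degree,
\emph{Discrete Math.} 141 (1995), 1--10.

\bibitem{BBS}
D.~Bauer, H.~J. Broersma, and E.~Schmeichel,
Toughness in graphs---a survey,
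\emph{Graphs Combin.} 22 (2006), 1--35.

\bibitem{BBV}
D.~Bauer, H.~J. Broersma, and H.~J. Veldman,
Not every $2$-tough graph is Hamiltonian,
\emph{Discrete Appl. Math.} 99 (2000), 317--321.

\bibitem{BC}
J.~A. Bondy and V.~Chv\'atal,
A method in graph theory,
\emph{Discrete Math.} 15 (1976), 111--135.

\bibitem{BJPS}
M.~Buci\'c, E.~Jahn, A.~Pokrovskiy, and B.~Sudakov,
$2$-factors with $k$ cycles in Hamiltonian graphs,
\emph{J. Combin. Theory Ser. B} 144 (2020), 150--166.

\bibitem{ChenTang}
N.~Chen and Y.~Tang,
Hamiltonicity of $2$-tough chordal graphs,
arXiv:2612.16583, 2026.

\bibitem{Chvatal}
V.~Chv\'atal,
Tough graphs and Hamiltonian circuits,
\emph{Discrete Math.} 5 (1973), 215--228.

\bibitem{DeBiasio}
L.~DeBiasio,
Inheritance of expansion and oriented Hamilton cycles in robust expanders:
a regularity-free proof,
arXiv:2610.09072, 2026.

\bibitem{Erdos}
P.~Erd\H{o}s,
On extremal problems of graphs and generalized graphs,
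\emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{FanLiu}
A.~Fan and R.~Liu,
A proof of the Ota--Sanka conjecture on Hamilton cycles,
arXiv:2612.05315, 2026.

\bibitem{FR}
M.~F\"urer and B.~Raghavachari,
Approximating the minimum-degree Steiner tree to within one of optimal,
\emph{J. Algorithms} 17 (1994), 409--423.

\bibitem{Hasanvand}
M.~Hasanvand,
Spanning tree-connected subgraphs with small degrees,
arXiv:2205.05044.

\bibitem{Jackson}
B.~Jackson,
Hamilton cycles in regular $2$-connected graphs,
\emph{J. Combin. Theory Ser. B} 29 (1980), 27--46.

\bibitem{Jaeger}
F.~Jaeger,
A note on sub-Eulerian graphs,
\emph{J. Graph Theory} 3 (1979), 91--93.

\bibitem{KLOS15}
D.~K\"uhn, A.~Lo, D.~Osthus, and K.~Staden,
The robust component structure of dense regular graphs and applications,
\emph{Proc. London Math. Soc.} 110 (2015), 19--56.

\bibitem{KLOS16}
D.~K\"uhn, A.~Lo, D.~Osthus, and K.~Staden,
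Solution to a problem of Bollob\'as and H\"aggkvist on Hamilton cycles in
regular graphs,
\emph{J. Combin. Theory Ser. B} 121 (2016), 85--145.

\bibitem{KOT}
D.~K\"uhn, D.~Osthus, and A.~Treglown,
Hamiltonian degree sequences in digraphs,
\emph{J. Combin. Theory Ser. B} 100 (2010), 367--380.

\bibitem{LP}
A.~Lo and V.~Patel,
Hamilton cycles in sparse robustly expanding digraphs,
\emph{Electron. J. Combin.} 25(3) (2018), Paper 3.44.

\bibitem{LPY}
A.~Lo, V.~Patel, and M.~A. Y{\i}ld{\i}z,
Hamilton cycles in dense regular digraphs and oriented graphs,
\emph{J. Combin. Theory Ser. B} 164 (2024), 119--160.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams,
Decomposition of finite graphs into forests,
\emph{J. London Math. Soc.} 39 (1964), 12.

\bibitem{Shan}
S.~Shan,
Chv\'atal's toughness conjecture for dense almost regular graphs,
arXiv:2611.12519, 2026.

\bibitem{Win}
S.~Win,
On a connection between the existence of $k$-trees and the toughness of a
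graph,
\emph{Graphs Combin.} 5 (1989), 201--205.

\end{thebibliography}

\end{document}
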